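\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bal}{\mathrm{bal}}
\newcommand{\tu}{\mathrm{tu}}
\newcommand{\univ}{\mathrm{univ}}

\begin{document}

\begin{center}
{\Large\bfseries The optimal size of balancers in splitter networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\medskip

\noindent{\bfseries Abstract:} Splitter networks, introduced by
Couëtoux, Gastaldi and Naves, model the conveyor belts of the game
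Factorio. We show that the least number of splitters in a balancer
carrying $n$ full belts is $(\frac12+o(1))\,n\log_2 n$, and that the same
holds for throughput-unlimited and for universal balancers. This doubles
the known lower bound, and divides the known upper bounds for the two
stronger notions by $2$ and by $8$. For plain balancers the lower bound is
attained whenever $n$ is a power of two. For universal balancers, the
constant $\frac12$ remains optimal when splitters may be given priorities.

\section{Introduction}

Spreading a load evenly over parallel channels is a basic task in
logistics and in communication networks. Players of the video game
Factorio meet it in a pure form. Their items travel on conveyor belts, and
their tool is the splitter, which connects at most two incoming belts to
at most two outgoing belts. A splitter passes as much as it can and,
subject to this, treats its belts equally. When a belt backs up, the
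splitter feeding it diverts the surplus or backs up in turn. This
phenomenon, saturation, makes the behavior of a network non-linear.

Couëtoux, Gastaldi and Naves~\cite{CGN} gave a mathematical model of these
networks, and formalized three increasingly strong notions of
load-balancing used by players. On $n=2^k$ belts, they showed that the
butterfly is a \emph{balancer}, with $\frac12 n\log n$ splitters (all
logarithms are in base~$2$). The Beneš network~\cite{Benes} is moreover
\emph{throughput-unlimited}, with about $n\log n$ splitters. A third
design, with about $4n\log n$ splitters, is \emph{universal}. From the
Knuth--Yao theorem~\cite{KY} they derived a lower bound of
$\frac14 n\log n$, which doubles for networks that do not saturate. They
left open whether saturation can be used to beat the butterfly, whether
universal balancers obey a stronger lower bound, and how small these can be
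when splitters have priorities~\cite[Section~10]{CGN}. We know of no later
improvement of their bounds.

We determine the leading constant for all three notions: it is $\frac12$.
Thus saturation does not help to build plain balancers, while universality
costs asymptotically nothing. The second statement is the harder one, and
our construction for it relies on saturation in an essential way.

Several neighboring subjects supply ideas or analogues. Shi, Li, Johansson
and Johansson~\cite{SLJJ} proved that the butterfly is the fastest way to
average $2^k$ numbers by pairwise averaging; this corresponds to acyclic
networks without saturation. Steady-states resemble the stable flows of
Fleiner~\cite{Fleiner} and the diversifying stable assignments of
Karzanov~\cite{Karzanov}. Our description of a throughput as the minimum of
a supply and a demand is the one used in traffic models~\cite{Daganzo}.
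The use of expanders to spread flow in a switching network goes back to
Pinsker~\cite{Pinsker}; see also~\cite{Pippenger} for networks governed by
local rules.

The remainder of this section gives the definitions and states the
results. Section~\ref{sec:structure} establishes the basic properties of
steady-states, and Section~\ref{sec:gadgets} builds three gadgets.
Section~\ref{sec:design} contains the constructions and
Section~\ref{sec:lower} the lower bound. Section~\ref{sec:priority} treats
priority splitters, and Section~\ref{sec:perspectives} lists open
questions. The only result of~\cite{CGN} needed in the proofs is
Theorem~\ref{thm:old} below.

\subsection{Networks and their steady-states}

It will be convenient to allow vertices of any degree.

\begin{definition}
  A \emph{network} is a finite directed multigraph
  $G=(I\uplus S\uplus O,E)$, in which each \emph{input} $i\in I$ is
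  incident to a single arc, which leaves it, and each \emph{output}
  $o\in O$ is incident to a single arc, which enters it. Inputs and outputs
  are \emph{terminals}, and the vertices of $S$ are \emph{hubs}. A
  \emph{splitter} is a hub of in-degree and out-degree at most $2$. In a
  \emph{splitter network} every hub is a splitter.
\end{definition}

\begin{definition}
  Let $c:I\cup O\to[0,1]$ be a \emph{capacity} function. A
  \emph{steady-state} consists of a \emph{throughput} $t:E\to[0,1]$ and of
  a label, \emph{fluid} or \emph{saturated}, on each arc with $t(e)<1$; the
  arcs with $t(e)=1$ are \emph{full}. Writing $t(v)$ for the throughput of
  the arc at a terminal $v$, we require:
  \begin{enumerate}[label=R\arabic*,nosep]
  \item\label{R1} $t$ is conserved at every hub;
  \item\label{R2} $t(v)\le c(v)$ at every terminal, with equality at an
    input whose arc is fluid and at an output whose arc is saturated;
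  \item\label{R3} a fluid arc leaving a hub has maximum throughput among
    the arcs leaving that hub, and a saturated arc entering a hub has
    maximum throughput among the arcs entering it;
  \item\label{R4} no hub has both a saturated incoming arc and a fluid
    outgoing arc.
  \end{enumerate}
\end{definition}

For splitter networks this is the model of~\cite{CGN}. There, full arcs
are also labeled, with no effect on the rules, and the missing arcs of a
splitter are represented by dummy terminals of capacity $0$. The rules are
invariant under \emph{reversal}, which reverses all arcs and exchanges
inputs with outputs and fluid with saturated. Steady-states exist, and they
all agree at the terminals (Lemma~\ref{lem:basic}).

A \emph{priority splitter}~\cite[Section~8]{CGN} may prefer one of its two
outgoing arcs. The first half of~\ref{R3} is then replaced by: if the
preferred arc is fluid, the other one has throughput $0$. Likewise it may
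prefer an incoming arc: if that arc is saturated, the other one has
throughput $0$. Our networks have no priorities unless we say so.

\subsection{Balancers}

\begin{definition}
  A network with $n$ inputs and $p$ outputs is an
  \emph{$(n,p)$-balancer} if $t$ is constant on $O$ whenever all output
  capacities are $1$. A balancer is \emph{throughput-unlimited} if
  $t(I)=\min\{c(I),c(O)\}$ for every $c$. It is \emph{universal} if
  moreover, for every $c$, there are $\alpha,\beta\ge0$ such that
  \[ t(i)=\min\{c(i),\alpha\}\quad(i\in I),\qquad
     t(o)=\min\{c(o),\beta\}\quad(o\in O). \]
  The \emph{throughput} $\tau$ of a network is the value of $t(I)$ when all
  capacities are $1$.
\end{definition}

A \emph{butterfly} of order $k$ (a simple balancer in~\cite{CGN}) has
$2^k$ inputs, $2^k$ outputs, and $k$ layers of $2^{k-1}$ splitters of
in-degree and out-degree $2$, with exactly one path from each input to each
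output. It is a balancer of throughput $2^k$, and its reverse is again a
butterfly.

\begin{theorem}[{\cite[Proposition~1.9 and Section~4.2]{CGN}}]\label{thm:old}
  For each $k\ge1$ there is a universal $(2^k,2^k)$-balancer with
  $(k+1)2^{k+2}$ splitters.
\end{theorem}

Deleting a terminal amounts to giving it capacity $0$, so it preserves
universality.

Let $\bal(n)$ be the least number of splitters in a splitter network that
is an $(n,n)$-balancer of throughput $n$. Define $\tu(n)$ and $\univ(n)$ in
the same way for throughput-unlimited and universal $(n,n)$-balancers. The
condition $\tau=n$ is automatic for these two classes. It is also automatic
when all splitters have in-degree and out-degree exactly $2$, as $t\equiv1$
is then a steady-state. In general it cannot be omitted: merging $n=2^k$
belts into one and splitting it along a binary tree gives a balancer with
$2n-2$ splitters.

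\subsection{The optimal number of splitters}

Let $K(p)\in[\log p,\log p+2)$ be the least expected number of fair coin
tosses needed to draw uniformly from $p$ outcomes~\cite{KY}. The lower
bound of~\cite[Theorems~1.11 and~1.12]{CGN} for an $(n,p)$-balancer is
$\frac14 nK(p)$, and $\frac12 nK(p)$ in the absence of saturation. It
tacitly assumes that $\tau=n$. Our first result gives the constant
$\frac12$ with no assumption on saturation or on $\tau$.

\begin{theorem}\label{thm:lower}
  A splitter network that is a balancer, with $p$ outputs and throughput
  $\tau$, has at least $\frac{\tau}{2}\lceil\log p\rceil$ splitters.
\end{theorem}

This is tight up to a linear term over the whole range of parameters.

\begin{proposition}\label{prop:all}
  For all integers $1\le\tau\le\min\{n,p\}$, there is an $(n,p)$-balancer
  of throughput $\tau$ made of $\frac\tau2\log\tau+O(n+p)$ splitters.
\end{proposition}

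Our main result is that the same leading term suffices for the strongest
notion of balancing.

\begin{theorem}\label{thm:main}
  For every $n\ge2$, there is a universal $(n,n)$-balancer made of
  $\frac12 n\log n+O(n\log^{9/10}n)$ splitters.
\end{theorem}

\begin{corollary}
  For every $n\ge2$,
  \[ \tfrac12 n\lceil\log n\rceil\ \le\ \bal(n)\ \le\ \tu(n)\ \le\ \univ(n)
     \ \le\ \tfrac12 n\log n+O(n\log^{9/10}n). \]
  Moreover $\bal(n)=\frac12n\log n+O(n)$, and $\bal(2^k)=k2^{k-1}$.
\end{corollary}

Here is the idea behind Theorem~\ref{thm:main}. A Beneš network uses one
butterfly to spread the flow offered by the inputs, and a second one to
spread the flow refused by the outputs. We make the same splitters do both
jobs. The butterfly is cut into many thin \emph{slices}, and expanders force
the slices to fill up one after the other. A slice that is already full
offers a fixed amount to every output even when it is partly blocked, so it
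may saturate and absorb refused flow. The slices that are not full must not
be blocked. But together they carry little flow, and whatever is refused
from them fits in a small margin kept free in every slice.

Finally, priorities cannot improve the leading term of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:priority}
  A splitter network with priorities that is a universal $(n,n)$-balancer
  has at least $\frac12 n\log n$ splitters.
\end{theorem}

\section{Structure of steady-states}\label{sec:structure}

In this section priority splitters are allowed. Existence, monotonicity and
uniqueness at the terminals are established in~\cite{CGN} for splitter
networks. We need them for hubs as well, and derive them from a description
of steady-states by one number per hub.

Give each hub $v$ a \emph{height} $h_v\in[-1,1]$, and write
$[z]=\max\{0,\min\{1,z\}\}$. An arc $e$ leaving $v$ has \emph{supply}
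$\lambda_e=[1+h_v]$. If $v$ prefers an outgoing arc, we use instead
$[2+2h_v]$ for that arc and $[1+2h_v]$ for the other. The \emph{demand}
$\mu_e$ of an arc entering $v$ is defined by the same formulas, with $-h_v$
in place of $h_v$. The arc at an input $i$ has supply $c(i)$, and the arc
at an output $o$ has demand $c(o)$.

\begin{lemma}\label{lem:heights}
  A function $t$ satisfying~\ref{R1} is the throughput of a steady-state if
  and only if there are heights such that $t(e)=\min\{\lambda_e,\mu_e\}$
  for every arc $e$.
\end{lemma}

\begin{proof}
  Consider a steady-state. If a hub $v$ has a fluid outgoing arc, choose
  one, the preferred one if possible, and let $h_v<0$ be the largest height
  at which its supply equals its throughput. By~\ref{R3}, the arcs leaving
  $v$ satisfy $t(e)\le\lambda_e$, with equality for the fluid ones. The
  arcs entering $v$ have demand $1$, and by~\ref{R4} none is saturated.
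  Proceed symmetrically if $v$ has a saturated incoming arc, and put
  $h_v=0$ in the remaining case. Then $t(e)\le\min\{\lambda_e,\mu_e\}$ for
  every arc, with equality whether $e$ is fluid, saturated or full.

  Conversely, label an arc that is not full as fluid if $t(e)=\lambda_e$,
  and as saturated otherwise. Rules~\ref{R2} and~\ref{R3} follow from the
  formulas. A fluid arc leaving $v$ forces $h_v<0$ and a saturated arc
  entering $v$ forces $h_v>0$, which gives~\ref{R4}.
\end{proof}

\begin{lemma}\label{lem:basic}
  \begin{enumerate}[label=(\roman*),nosep]
  \item Every capacity function admits a steady-state, and all its
    steady-states have the same throughput at each terminal.
  \item Let $h$ be the heights of a steady-state for $c$, and let $c'$ be
    obtained from $c$ by raising input capacities and lowering output
    capacities. Then $c'$ admits a steady-state with heights $h'\ge h$.
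  \end{enumerate}
\end{lemma}

\begin{proof}
  For arbitrary heights, put $t=\min\{\lambda,\mu\}$ and define the
  \emph{excess} of a hub as its inflow minus its outflow. The excess is
  continuous in the heights. It does not decrease when another hub is
  raised, or when $c$ is replaced by $c'$. Call a height function
  \emph{low} if all excesses are non-negative. The constant $-1$ is low,
  and in~(ii) the function $h$ is low for $c'$. Among the low functions
  above a given one, take one with maximum sum, by compactness. A hub with
  positive excess would receive flow, so it would have height less than $1$
  and could be raised slightly. Hence all excesses vanish. This proves
  existence and~(ii).

  Now let $t,t'$ be steady-states for the same $c$, with heights $h,h'$,
  and let $X=\{v\in S:h_v>h'_v\}$. We have $t\ge t'$ on the arcs leaving
  $X$, and $t\le t'$ on the arcs entering $X$. By conservation, equality
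  holds on all these arcs. Thus $t$ and $t'$ agree at the terminals
  adjacent to $X$. By symmetry they agree at those adjacent to a hub with
  $h_v<h'_v$. At any other terminal, the supply and the demand are the same
  in both states.
\end{proof}

\section{Simulating hubs, capacities and preferences}\label{sec:gadgets}

We will design networks with hubs and convert them to splitter networks at
the end, as suggested in~\cite[Section~10]{CGN}.

\begin{lemma}\label{lem:hubs}
  A hub with $d\ge2$ incident arcs and no loop can be replaced by
  $O(d\log d)$ splitters without changing the throughput of any terminal,
  for any capacity function.
\end{lemma}

\begin{proof}
  Replace the hub $v$ by a universal balancer $B$ from
  Theorem~\ref{thm:old}, after deleting its surplus terminals. Take a
  steady-state of the new network. Give an input of $B$ the capacity $t(e)$
  if its arc $e$ is fluid, and $1$ otherwise. Give an output of $B$ the
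  capacity $t(e)$ if its arc $e$ is saturated, and $1$ otherwise. The
  restriction to $B$ is a steady-state for these capacities.

  By universality and Lemma~\ref{lem:basic}, a saturated arc entering $B$
  has throughput $\alpha$, and a fluid arc leaving $B$ has throughput
  $\beta$. This gives~\ref{R3} at $v$. If arcs of both kinds existed, the
  flow through $B$ would be less than both its total input capacity and its
  total output capacity. This gives~\ref{R4}. Hence contracting $B$ yields
  a steady-state of the original network, and Lemma~\ref{lem:basic}
  concludes.
\end{proof}

By~\ref{R3}, parallel arcs between two hubs have equal throughput: each of
them is full, or maximum at its tail, or maximum at its head.

\subsection{Links}

Smaller gadgets for rational capacities are given
in~\cite[Section~6]{CGN}. The following variant is enough for us. For
integers $0<a<q$, a \emph{link} of capacity $a/q$ has four hubs
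$u_0,u,v,v_0$, an arc $e$ entering $u_0$ and an arc $e'$ leaving $v_0$. Its
inner arcs are $a$ copies of $u_0u$, one arc $uv$, $a$ copies of $vv_0$,
and $q-a$ copies of $vu$. A link is isomorphic to its reverse.

\begin{lemma}\label{lem:link}
  In any steady-state $t(e)=t(e')\le a/q$, with equality if $e$ is
  saturated and $e'$ is fluid.
\end{lemma}

\begin{proof}
  Let $y=t(e)=t(e')$. The arcs $u_0u$ and $vv_0$ each carry $y/a$. Let $z$
  be the throughput of an arc $vu$. That arc is full, or maximum at $v$, or
  maximum at $u$, so $z\ge y/a$. Thus $1\ge t(uv)=y+(q-a)z\ge yq/a$.

  Suppose that $e$ is saturated and $e'$ is fluid. By~\ref{R4}, the arcs
  $u_0u$ are saturated and the arcs $vv_0$ are fluid. Then $z=y/a$
  by~\ref{R3}, and $uv$ is full by~\ref{R4}. Hence $y=a/q$.
\end{proof}

We treat a link as a single arc. It is \emph{full} if it carries $a/q$.
Otherwise it is \emph{fluid} if $e$ is fluid, and \emph{saturated} if $e$
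is saturated; in the latter case $e'$ is saturated too. So a fluid link
starts with a fluid arc and a saturated link ends with a saturated arc.
Consequently \ref{R3} and~\ref{R4} remain valid for links.

\subsection{Forks and joins}

Fix an integer $R\ge1$. A \emph{fork} has one incoming arc, and its
outgoing arcs are partitioned into an ordered list of non-empty
\emph{classes} $E_1,\dots,E_r$. It consists of a directed path of hubs
$v_1,\dots,v_r$, with the incoming arc entering $v_1$. Each arc $e\in E_s$
leaves a hub $v_e$ of its own, and there are $R$ parallel arcs from $v_s$
to $v_e$. A \emph{join} is the reverse of a fork.

\begin{lemma}\label{lem:fork}
  Suppose that the total throughput of a fork is less than $1$. If
  $e\in E_s$ is fluid, then:
  \begin{enumerate}[label=(\roman*),nosep]
  \item the incoming arc is not saturated;
  \item no arc of $E_s$ carries more than $t(e)$, and the later classes
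    together carry at most $t(e)/R$;
  \item if $s>1$, no arc of $E_{s-1}$ carries more than $R$ times the total
    throughput of $E_s,\dots,E_r$.
  \end{enumerate}
  If all the outgoing arcs are fluid, each carries a fraction of the total
  that depends only on its class, on $R$ and on the sizes of the classes.
\end{lemma}

\begin{proof}
  No arc of the fork is full. By~\ref{R4}, the arcs $v_sv_e$, the arcs of
  the path $v_1\dots v_s$ and the arc entering $v_1$ are all fluid. This
  proves~(i). Each arc $v_sv_e$ carries $t(e)/R$, so \ref{R3} at $v_s$
  gives~(ii), and \ref{R3} at $v_{s-1}$ gives~(iii). If all the outgoing
  arcs are fluid, so are all the inner arcs, and every hub splits its flow
  evenly.
\end{proof}

We also use Lemma~\ref{lem:fork} in reversed form, for a join with a
saturated incoming arc.

\section{Design of small balancers}\label{sec:design}

\subsection{Plain balancers of all sizes}

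\begin{proof}[Proof of Proposition~\ref{prop:all}]
  Suppose first that $n=\tau$. Partition the inputs into blocks whose sizes
  are distinct powers of two, and send each block through a butterfly. This
  takes at most $\frac n2\log n$ splitters. Let $k=\lceil\log p\rceil$, and
  take a complete binary tree of hubs of depth $k$, with two parallel arcs
  from each inner hub to each of its children. Each leaf has one outgoing
  arc. Of these arcs, $p$ go to the outputs, and the other $2^k-p$ are
  partitioned into blocks whose sizes are distinct powers of two. For each
  block of size $2^a$, whether it comes from a butterfly or from the
  leaves, attach its arcs bijectively to the hubs at depth $a$.

  Let the output capacities be $1$. Assign $\beta=c(I)/p\le1$ to each arc
  leaving a leaf, assign $c(i)$ to each input, and split evenly in the
  butterflies and at the inner hubs. The throughput is then constant on
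  each block. So all the hubs at depth $a$ receive the same amount $z_a$,
  with $z_0\le2$ and $z_a\le z_{a-1}/2+2$. Hence $z_a\le4$, and each arc of
  the tree carries at most $1$. The leaves together receive
  $c(I)+(2^k-p)\beta=2^k\beta$, so conservation holds there too. This is a
  steady-state with no saturated arc, and the network is a balancer of
  throughput $n$. The tree has $O(p)$ hubs of bounded degree, and
  Lemma~\ref{lem:hubs} applies.

  If $n>\tau$, first merge the inputs into $\tau$ arcs with $n-\tau$
  splitters of out-degree one, and feed these arcs to the previous network.
  A steady-state restricts to a steady-state of the latter for some input
  capacities, so the outputs are balanced. When all capacities are $1$,
  \ref{R4} shows by induction that no arc of the merging part is fluid. The
  restriction is then a steady-state for input capacities $1$, and the
  throughput is $\tau$.
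\end{proof}

\subsection{Slices}

We turn to Theorem~\ref{thm:main}. Fix integers $M\ge2$ and $k\ge1$, and
let $N=M2^k$. For the rest of this section, \emph{throughputs are measured
in units of $1/M$}. Thus an ordinary arc is full when it carries $M$, and
the terminals have capacities in $[0,M]$.

A \emph{slice} is obtained from a butterfly of order $k$ by turning each
input into a hub entered by $M$ links of capacity $1$, and each output into
a hub left by $M$ links of capacity $1$. These links are the $N$
\emph{entries} and the $N$ \emph{exits} of the slice. Both families are
indexed by $x\in\{1,\dots,N\}$, and we call $x$ a \emph{lane}.

\begin{lemma}\label{lem:slice}
  In any steady-state:
  \begin{enumerate}[label=(\roman*),nosep]
  \item if no exit of a slice is saturated, all its exits have the same
    throughput;
  \item if some exit is fluid with throughput $y$, at least $(1-y)N$
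    entries are fluid;
  \item if some entry is saturated with throughput $y$, at least $(1-y)N$
    exits are saturated.
  \end{enumerate}
\end{lemma}

\begin{proof}
  At each hub of the slice, the incoming arcs have equal capacities, so do
  the outgoing arcs, and the two totals are the same.

  (i) Consider a hub with no saturated outgoing arc. If its outgoing arcs
  are all full, so are its incoming arcs. Otherwise they are all fluid and
  equal by~\ref{R3}, and no incoming arc is saturated by~\ref{R4}. By
  backward induction every hub splits its flow evenly. As there is exactly
  one path from each entry to each exit, each exit carries the average of
  the entries.

  (ii) For a fluid arc $e$, let $z(e)$ be its throughput divided by its
  capacity. For any other arc let $z(e)=1$. If $e$ leaves a hub $v$, then
  $z(e)$ is at least the average of $z$ over the arcs entering $v$. This is
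  clear if $e$ is not fluid, and follows from~\ref{R3} and~\ref{R4}
  otherwise. By uniqueness of paths, $y$ is at least the average of $z$
  over all entries, hence at least the proportion of entries that are not
  fluid.

  (iii) is the reverse of~(ii).
\end{proof}

\subsection{The universal balancer}

Set
\[ m=M+4,\qquad \kappa=1-\frac3m,\qquad R=16m^2,\qquad D=2R^2,\qquad
   \xi=\frac1{4m}. \]
We will use the relations
\begin{equation}\label{eq:param}
  m\kappa=M+1,\qquad \Bigl(1+\frac1R\Bigr)\kappa\le1-\frac1R,\qquad
  1-\frac1R-\kappa\ge\frac5{2m},\qquad \frac{4m}R=\xi .
\end{equation}

Choose permutations $\pi_1,\dots,\pi_D$ of the lanes with the following
\emph{expansion property}: for any two sets $X,Y$ of at least $N/R$ lanes,
some $\pi_d(Y)$ meets $X$. They exist by the usual counting argument. A
random permutation maps $Y$ outside $X$ with probability at most
$(1-1/R)^{N/R}\le e^{-N/R^2}$, and $4^Ne^{-DN/R^2}<1$. The inverse
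permutations have the same property.

\begin{definition}
  The network $H$ has $N$ inputs, $N$ outputs and $m$ slices, numbered
  $1,\dots,m$. For each lane $x$ it has two hubs $A_x,A'_x$. For each slice
  $s$ and lane $x$ it has forks $P_{s,x},T'_{s,x},U'_{s,x}$ and joins
  $P'_{s,x},T_{s,x},U_{s,x}$, all with parameter $R$. They are connected as
  follows (Figure~\ref{fig:lane}).
  \begin{itemize}[nosep]
  \item The arc of input $x$ enters $A_x$, and the arc of output $x$ leaves
    $A'_x$. A \emph{loopback} link of capacity $1$ goes from $A'_x$ to
    $A_x$.
  \item There are links $A_x\to P_{s,x}$ and $P'_{s,x}\to A'_x$ of capacity
    $\kappa$.
  \item Entry $x$ of slice $s$ leaves $U_{s,x}$, and exit $x$ of slice $s$
    enters $U'_{s,x}$.
  \item There are arcs $P_{s,x}\to U_{s,x}$, $\ T_{s,x}\to U_{s,x}$,
    $\ U'_{s,x}\to P'_{s,x}$ and $U'_{s,x}\to T'_{s,x}$.
  \item For each $d\le D$, there are \emph{return arcs}
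    $T'_{s,x}\to T_{r,\pi_d(x)}$ for all $r$, and arcs
    $P_{s,x}\to T_{r,\pi_d(x)}$ and $T'_{s,x}\to P'_{r,\pi_d(x)}$ for all
    $r<s$.
  \end{itemize}
  The classes are listed below in order, separated by semicolons. Lane
  indices are omitted, and empty classes are dropped.
  \[
  \begin{array}{ll@{\qquad\quad}ll}
    P_s: & \text{to } T_1;\ \dots;\ T_{s-1};\ U_s &
    P'_s: & \text{from } T'_m;\ \dots;\ T'_{s+1};\ U'_s\\[2pt]
    T'_s: & \text{to } T_1;\ \dots;\ T_m;\ \text{all the } P'_r &
    T_s: & \text{from } T'_m;\ \dots;\ T'_1;\ \text{all the } P_r\\[2pt]
    U'_s: & \text{to } P'_s;\ T'_s &
    U_s: & \text{from } P_s;\ T_s
  \end{array}
  \]
\end{definition}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=latex,
      box/.style={draw,rounded corners=2pt,minimum height=6mm,inner sep=3pt},
      term/.style={fill=black,rectangle,inner sep=2pt}]
    \node[term] (i) at (0,0) {};
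    \node[box] (A) at (1.2,0) {$A$};
    \node[box] (P) at (2.8,0) {$P_s$};
    \node[box] (U) at (4.5,0) {$U_s$};
    \node[box,fill=blue!15] (B) at (6.5,0) {slice $s$};
    \node[box] (U2) at (8.5,0) {$U'_s$};
    \node[box] (P2) at (10.2,0) {$P'_s$};
    \node[box] (A2) at (11.8,0) {$A'$};
    \node[term] (o) at (13,0) {};
    \node[box] (T) at (4.5,-1.6) {$T$};
    \node[box] (T2) at (8.5,-1.6) {$T'$};
    \draw[->] (i) -- (A);
    \draw[->] (A) -- node[above] {$\kappa$} (P);
    \draw[->] (P) -- (U);
    \draw[->] (U) -- node[above] {$1$} (B);
    \draw[->] (B) -- node[above] {$1$} (U2);
    \draw[->] (U2) -- (P2);
    \draw[->] (P2) -- node[above] {$\kappa$} (A2);
    \draw[->] (A2) -- (o);
    \draw[->] (T) -- (U);
    \draw[->] (U2) -- (T2);
    \draw[->,dashed] (P) -- node[below left] {\small to earlier slices} (T);
    \draw[->,dashed] (T2) -- node[below] {\small to all slices} (T);
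    \draw[->,dashed] (T2) -- node[below right] {\small to earlier slices} (P2);
    \draw[->,rounded corners=5pt] (A2) -- (11.8,1.1)
      -- node[above] {$1$} (1.2,1.1) -- (A);
  \end{tikzpicture}
  \caption{One lane and one slice of $H$. Links are marked with their
    capacity. Dashed arrows stand for families of arcs that change lane
    according to $\pi_1,\dots,\pi_D$.}
  \label{fig:lane}
\end{figure}

The loopback links play the same role as the loopback arcs of the
half-universal network of~\cite{CGN}. Every fork or join carries at most
$1<M$, because of the links. So Lemma~\ref{lem:fork} applies to all of
them, and the ordinary arcs between them are never full. The reverse of $H$
is a network of the same form: exchange primed and unprimed names, replace
$s$ by $m+1-s$, and replace each $\pi_d$ by its inverse.

\begin{proposition}\label{prop:half}
  Consider a steady-state of $H$ in which the arc of some output is fluid.
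  Then $t(i)=c(i)$ for every input, and there is $\beta\ge0$ such that
  $t(o)=\min\{c(o),\beta\}$ for every output.
\end{proposition}

We fix such a steady-state and proceed through four claims. Call a slice
\emph{hungry} if at least $N/R$ of its entries are fluid. Let $y_s$ be the
total throughput of slice $s$ divided by $N$.

\begin{claim}\label{cl:hungry}
  If a link $P'_{s,x}\to A'_x$ is fluid, slice $s$ is hungry. Some slice is
  hungry.
\end{claim}

\begin{proof}
  If the link is fluid, Lemma~\ref{lem:fork}(i) at $P'_{s,x}$ shows that
  the arc $U'_{s,x}\to P'_{s,x}$ is fluid. It carries at most $\kappa$. By
  Lemma~\ref{lem:fork}(i) and~(ii) at $U'_{s,x}$, exit $x$ of slice $s$ is
  not saturated and carries at most $(1+1/R)\kappa\le1-1/R$. This exit is
  therefore fluid, and the slice is hungry by Lemma~\ref{lem:slice}(ii).

  Let $x$ be a lane whose output arc is fluid. No link entering $A'_x$ is
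  saturated. Less than $M+1=m\kappa$ leaves $A'_x$, so these links are not
  all full. Hence one of them is fluid.
\end{proof}

Let $j$ be the first hungry slice. The expansion property shows that no
slice is much blocked, and that the slices after $j$ are almost empty.

\begin{claim}\label{cl:sorted}
  Every entry that is not fluid carries more than $1-1/R$. Moreover
  $\sum_{s>j}y_s\le\xi$.
\end{claim}

\begin{proof}
  Let $X$ be the set of lanes whose entry in slice $j$ is fluid. For
  $x\in X$, Lemma~\ref{lem:fork}(i) at $U_{j,x}$ and then at $T_{j,x}$
  shows that all the arcs entering $T_{j,x}$ are fluid. Let $Y$ be the set
  of lanes $x$ such that no $\pi_d(x)$ belongs to $X$. As $|X|\ge N/R$, we
  have $|Y|<N/R$. For $x\notin Y$, each fork $T'_{s,x}$, and each fork
  $P_{s,x}$ with $s>j$, has a fluid arc in its $j$th class.

  Let $x\notin Y$. By Lemma~\ref{lem:fork}(i) at $T'_{s,x}$ and then at
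  $U'_{s,x}$, exit $x$ of slice $s$ is not saturated. So every slice has
  fewer than $N/R$ saturated exits. Lemma~\ref{lem:slice}(iii) gives the
  first assertion.

  All the flow entering the slices after $j$ comes from the forks
  $T'_{s,x}$ and from the forks $P_{s,x}$ with $s>j$, through their classes
  after the $j$th. Each of these forks contributes at most $1/R$ if
  $x\notin Y$, by Lemma~\ref{lem:fork}(ii), and at most $1$ if $x\in Y$.
  The total is at most $2m(N/R+|Y|)\le 4mN/R=\xi N$.
\end{proof}

\begin{claim}\label{cl:room}
  For all $s$ and $x$:
  \begin{enumerate}[label=(\roman*),nosep]
  \item no arc or link entering $A_x$ is saturated;
  \item if the arc leaving $T_{s,x}$ is not fluid, it carries at least
    $5/(2m)$;
  \item if the link leaving $P'_{s,x}$ is not fluid, it carries at least
    $1/m$.
  \end{enumerate}
\end{claim}

\begin{proof}
  (i) Suppose that a link $A_x\to P_{s,x}$ is saturated. Then so is the arc
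  $P_{s,x}\to U_{s,x}$, which carries at most $\kappa$. By
  Lemma~\ref{lem:fork} at $U_{s,x}$, entry $x$ of slice $s$ is not fluid
  and carries at most $(1+1/R)\kappa\le1-1/R$. This contradicts
  Claim~\ref{cl:sorted}. So no link leaving $A_x$ is saturated. If one of
  them is fluid, we conclude by~\ref{R4}. Otherwise they carry
  $m\kappa=M+1$ in total, and both the input arc and the loopback link are
  full.

  (ii) The arc is saturated, so entry $x$ of slice $s$ is not fluid and
  carries more than $1-1/R$. At most $\kappa$ of this comes from $P_{s,x}$,
  and \eqref{eq:param} concludes.

  (iii) A full link carries $\kappa\ge1/m$. If the link is saturated, the
  loopback link leaving $A'_x$ is not fluid by~\ref{R4}, hence it is full
  by~(i). So $A'_x$ receives at least $1$ from its $m$ incoming links, and
  \ref{R3} concludes.
\end{proof}

The next claim is the heart of the proof. It says that flow refused by the
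outputs never disturbs the slices $j,\dots,m$.

\begin{claim}\label{cl:clean}
  Let $s\ge j$. For every $x$, the arc $U'_{s,x}\to T'_{s,x}$ is fluid and
  exit $x$ of slice $s$ carries exactly $y_s$. If $s>j$, all the arcs
  leaving $U'_{s,x}$ and $T'_{s,x}$ are fluid.
\end{claim}

\begin{proof}
  We use downward induction on $s$. For $r>s$, every arc leaving a fork
  $T'_{r,x}$ lies in a class of at least $D$ fluid arcs, which have equal
  throughput. It therefore carries at most $y_r/D$. A join receives at most
  $D$ such arcs for each $r$. Consequently:
  \begin{equation}\label{eq:small}
    \text{each join receives at most }\textstyle\sum_{r>s}y_r\le\xi
    \text{ from the forks }T'_{r,\cdot}\text{ with }r>s.
  \end{equation}

  Let $e$ be a saturated arc from $T'_{s,x}$ to a join $J$. In $J$, the
  classes before that of $e$ are those counted in~\eqref{eq:small}, and the
  class of $e$ has $D$ arcs. By Lemma~\ref{lem:fork}, the arc leaving $J$
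  is not fluid, and it carries at most
  $\xi+Dt(e)+t(e)/R\le\xi+2Dt(e)$. Comparing with
  Claim~\ref{cl:room}(ii) and~(iii), we obtain
  \begin{equation}\label{eq:large}
    t(e)\ge\frac9{8mD}\ \text{ if $e$ is a return arc},\qquad
    t(e)\ge\frac3{8mD}>\frac{\xi}{D}\ \text{ in all cases}.
  \end{equation}

  If the arc $U'_{s,x}\to T'_{s,x}$ were saturated, the $mD$ return arcs
  leaving $T'_{s,x}$ would all be saturated. By~\eqref{eq:large} they would
  carry more than $1$, which is impossible. So this arc is fluid, and exit
  $x$ is not saturated. As this holds for all $x$,
  Lemma~\ref{lem:slice}(i) shows that every exit carries $y_s$.

  Now let $s>j$, so that $y_s\le\xi$. Suppose that some arc leaving
  $T'_{s,x}$ is saturated. Then every arc of its class carries more than
  $\xi/D$: the saturated ones by~\eqref{eq:large}, and the fluid ones by
  Lemma~\ref{lem:fork}(ii). The class has at least $D$ arcs, so it carries
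  more than $\xi\ge y_s$, a contradiction. Finally,
  by~\eqref{eq:small} the join $P'_{s,x}$ receives at most
  $y_s+\sum_{r>s}y_r\le\xi<1/m$. Its outgoing link is thus fluid by
  Claim~\ref{cl:room}(iii), and so is the arc $U'_{s,x}\to P'_{s,x}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
  The assertion on the inputs is Claim~\ref{cl:room}(i). For the outputs,
  we first find numbers $w_1,\dots,w_m$, independent of the lane, such that
  \begin{equation}\label{eq:offer}
    \text{the link }P'_{s,x}\to A'_x\text{ carries at most }w_s,
    \text{ with equality unless it is saturated.}
  \end{equation}

  For $s<j$ the link is not fluid, by Claim~\ref{cl:hungry}, and we take
  $w_s=\kappa$. Let $s\ge j$. By Claim~\ref{cl:clean} and the last
  assertion of Lemma~\ref{lem:fork}, the amount $a_s$ that $P'_{s,x}$
  receives from the forks $T'_{r,\cdot}$, $r>s$, does not depend on $x$.
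  The arc $U'_{s,x}\to T'_{s,x}$ is fluid, so by
  Lemma~\ref{lem:fork}(iii) the arc $U'_{s,x}\to P'_{s,x}$ carries at most
  $\frac R{R+1}y_s$. By Lemma~\ref{lem:fork}(ii) equality holds if the
  latter arc is fluid, which is the case when the link is fluid. Hence
  \eqref{eq:offer} holds with $w_s=\min\{\kappa,\ a_s+\frac R{R+1}y_s\}$.

  Let $w=w_1+\dots+w_m$, and define $\beta\ge0$ by
  $\beta+\min\{\beta,1\}=w$. Consider the output $o$ of lane $x$, and let
  $\theta$ be the throughput of the loopback link. This link is fluid or
  full, so $\theta\ge\min\{t(o),1\}$. By~\eqref{eq:offer} we have
  $t(o)+\theta\le w$, and therefore $t(o)\le\beta$. If the arc of $o$ is
  fluid, then $\theta=\min\{t(o),1\}$ by~\ref{R3}, and $t(o)+\theta=w$
  by~\ref{R4} and~\eqref{eq:offer}. In that case $t(o)=\beta\le c(o)$.
  Otherwise $t(o)=c(o)\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
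  We first check that $H$ is universal. If the arc of some output is fluid,
  Proposition~\ref{prop:half} gives the required throughputs, with
  $\alpha=M$ and $t(I)=c(I)\le c(O)$. If the arc of some input is
  saturated, apply the proposition to the reverse of $H$. In the remaining
  case every terminal carries its capacity, and we take $\alpha=\beta=M$.

  The butterflies contain $mk2^{k-1}$ splitters. There are $O(mN)$ forks
  and joins, each with $O(mDR)=O(m^7)$ arcs, and $O(mN)$ links, each with
  $O(m^2)$ arcs. By Lemma~\ref{lem:hubs}, $H$ can be converted to a
  splitter network with
  \[ (M+4)\,k2^{k-1}+O(Nm^8\log m) \]
  splitters.

  By Theorem~\ref{thm:old} we may assume that $n$ is large. Let
  $L=\log^{1/10}n$, choose $k$ with $2^k\le n/L<2^{k+1}$, and let
  $M=\lceil n/2^k\rceil$. Then $m=O(L)$ and $n\le N<n+2^k$. The first term
  above is at most
  $\frac12(n+5\cdot2^k)\log n\le\frac12n\log n+\frac52n\log^{9/10}n$. The
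  second is $O(n\log^{8/10}n\,\log\log n)$. It remains to delete $N-n$
  inputs and $N-n$ outputs.
\end{proof}

\section{Lower bound for the size of balancers}\label{sec:lower}

As in~\cite{CGN}, we view a splitter as a coin toss. The difference is that
we only use this view when the flow is very small. This already forces
every path to be long, whatever happens at higher loads.

\begin{lemma}\label{lem:paths}
  In a splitter network that is a balancer with $p$ outputs, every path
  from an input to an output contains at least $\lceil\log p\rceil$
  splitters.
\end{lemma}

\begin{proof}
  Let $W$ be the set of vertices from which an output can be reached,
  outputs included, and let $i\in W$ be an input. Start a random walk at
  $i$, choosing at each step uniformly among the outgoing arcs whose head
  is in $W$. The walk reaches an output almost surely, and the expected
  number $f(e)$ of traversals of each arc is finite. Choose $\varepsilon>0$
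  with $\varepsilon f<1$. Give capacity $\varepsilon$ to $i$, capacity $0$
  to the other inputs, and capacity $1$ to the outputs.

  Put $t=\varepsilon f$, and label an arc fluid if its head is in $W$ and
  saturated otherwise. This is a steady-state. Indeed, a splitter in $W$
  has no saturated incoming arc and shares its flow evenly among its fluid
  outgoing arcs. A splitter outside $W$ receives nothing and has no fluid
  outgoing arc. As the network is a balancer, the walk ends at each output
  with probability $1/p$. It follows a given path containing $\ell$
  splitters with probability at least $2^{-\ell}$. Hence $2^{-\ell}\le1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Take a steady-state with all capacities equal to $1$. Decompose its
  throughput into cycles and into input-to-output paths, the latter of
  total weight $\tau$. By Lemma~\ref{lem:paths}, the flows through the
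  splitters add up to at least $\tau\lceil\log p\rceil$. Each splitter
  carries at most $2$.
\end{proof}

\section{Priority splitters}\label{sec:priority}

Lemma~\ref{lem:paths} fails with priorities, as the saturating balancer
of~\cite[Section~9]{CGN} shows. We return instead to the method
of~\cite[Section~5]{CGN}, which charges coin tosses to the variations of
the throughputs, at most $4$ per splitter. For a universal balancer the
same budget has to pay twice: once while the inputs open, and once while
the outputs close.

\begin{proof}[Proof of Theorem~\ref{thm:priority}]
  Let $n\ge2$ and $\varepsilon=1/q$, where $q$ is a positive integer. Start
  with input capacities $0$ and output capacities $1$. In a first phase,
  raise all the input capacities to $1$. In a second phase, lower all the
  output capacities to $0$. Do this in $2nq$ steps, each changing one
  capacity by $\varepsilon$. By Lemma~\ref{lem:basic}, we can choose the
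  successive steady-states with non-decreasing heights.

  Form an auxiliary graph in which each arc $e=uv$ gives a \emph{forward}
  edge $uv$ of weight $\lambda_e$ and a \emph{backward} edge $vu$ of weight
  $\lambda_e-t(e)=\max\{0,\lambda_e-\mu_e\}$. The weights lie in $[0,1]$,
  never decrease, and are conserved at every splitter. Their increase
  during one step is therefore a non-negative flow $f$, conserved at every
  splitter.

  In the first phase, universality gives $t(i)=c(i)$ and $t(o)=c(I)/n$. At
  the terminals, the backward weights are $0$ and the forward weights equal
  the throughputs. In the second phase, $t(o)=c(o)$ and $t(i)=c(O)/n$. At
  the terminals, the forward weights stay equal to $1$ and the backward
  weights are $1-t$. In both phases, $f$ sends $\varepsilon$ from one
  terminal and delivers $\varepsilon/n$ to each of $n$ other terminals.

  Remove cycles from $f$ until it is acyclic. Let $f(v)\le\varepsilon$ be
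  the flow through a splitter $v$, and let $d_v$ be the number of edges
  leaving $v$ that carry flow. The random walk that follows $f$ visits $v$
  with probability $f(v)/\varepsilon$, and ends uniformly on $n$ terminals.
  The entropy of its path is at least that of its endpoint, so the chain
  rule gives
  \[ \varepsilon\log n\le\sum_{v\in S:\ f(v)>0}f(v)\log d_v . \]
  If $h_v\le0$ after the step, the backward edges leaving $v$ have weight
  $0$ before and after it. If $h_v\ge0$ before the step, the forward edges
  leaving $v$ have weight $1$ before and after it. In both cases $d_v\le2$.
  So $d_v\le2$ in all steps but at most one, and in that one $d_v\le4$.

  At most four edges leave $v$, so the sum of $f(v)$ over all steps is at
  most $4$. Adding up the inequalities yields
  $2n\log n\le(4+\varepsilon)|S|$. Now let $q$ tend to infinity.
\end{proof}

\section{Perspectives}\label{sec:perspectives}

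The leading term is now known for the three kinds of balancers, and for
universal balancers it is known with priorities as well. The lower-order
terms remain open. We did not optimize the exponent $9/10$, and the
constants in Theorem~\ref{thm:main} are far too large for the construction
to be of use in the game. Is $\univ(n)=\frac12n\log n+O(n)$, or does a
second-order term separate the three notions?

When $n$ is not a power of two, $\bal(n)$ is determined only up to $O(n)$.
In particular, we do not know whether $\lceil\log p\rceil$ can be replaced
by the Knuth--Yao cost $K(p)$ in Theorem~\ref{thm:lower}, as it can for
networks that do not saturate.

Finally, consider plain and throughput-unlimited balancers with priorities,
counting all their splitters. The first phase of the proof of
Theorem~\ref{thm:priority} recovers the constant $\frac14$ of~\cite{CGN},
and our constructions give $\frac12$. We have not determined the right
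constant in this setting.

\end{document}
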